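# Persistence of volume under isotropic Brownian flows: the sharp threshold in every dimension other than three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of a set carried by an isotropic Brownian flow on $\mathbb R^d$ is a nonnegative martingale. Dimitroff and Scheutzow asked whether its limit is almost surely positive whenever the top Lyapunov exponent $\lambda_1$ is positive. They proved this for open sets and nearly incompressible flows. We answer the question affirmatively, for all Borel sets of positive finite volume, when $d=2$ and when $d\ge4$. For $d=3$ we enlarge the known range of parameters. We also show that volume dies out at the critical value $\lambda_1=0$.

## 1. Introduction

Let $d\ge2$. Let $b$ be a $C^4$ isotropic covariance tensor on $\mathbb R^d$ with $b(0)=I$ and $b(x)\to0$ as $|x|\to\infty$. Let $M$ be the centred Gaussian field with covariance $(s\wedge t)\,b(x-y)$. The associated isotropic Brownian flow solves
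$$\phi_{s,t}(x)=x+\int_s^tM(du,\phi_{s,u}(x)),\qquad \phi_t:=\phi_{0,t}.$$
These are the assumptions of [DS]. With $\beta_L=-\partial_1^2b_{11}(0)$ and $\beta_N=-\partial_2^2b_{11}(0)$, the Lyapunov exponents are
$$\lambda_i=\tfrac12\big((d-i)\beta_N-i\beta_L\big),\qquad\text{and}\qquad \varrho:=\frac{\beta_N}{\beta_L}\in\Big[\frac13,\frac{d+1}{d-1}\Big].$$
The right endpoint is the volume-preserving case.

Write $|B|$ for Lebesgue measure and $V_t(B)=|\phi_t(B)|$. The measures $V_t$ converge vaguely, almost surely, to a random measure $V$, the *statistical equilibrium*. We say that $B$ *persists* if $\lim_tV_t(B)>0$ almost surely.

### Previous results

* If $\lambda_1>0$ and $0<|B|<\infty$, then $V_t(B)$ is bounded in $L^2$, so its limit is positive with positive probability (Le Jan [LJ]; see [DS, Theorem 4.1]).
* If $\lambda_1<0$, then $V=0$ (Darling and Le Jan [DL]).
* If $\varrho>d/(d-1)$, every nonempty open set persists (Dimitroff and Scheutzow [DS, §4.2]).

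In [DS, Remark 3.3] it is asked whether $\lambda_1>0$ implies that every Borel set with $0<|B|<\infty$ persists. I know of no later progress on this question. For $\lambda_1=0$, Cranston, Gess and Scheutzow [CGS] proved weak synchronization for isotropic flows on spheres and for isotropic Ornstein–Uhlenbeck flows. Their argument needs an invariant probability measure, which the present flows lack.

### New results

**Theorem A.** *Suppose that $d\ne3$ and $\lambda_1>0$, or that $d=3$ and $\varrho>4/5$. Then $V$ almost surely has full support, and every Borel set $B$ with $0<|B|<\infty$ persists.*

**Theorem B.** *If $\lambda_1=0$, then $V=0$ almost surely, and $|\phi_t(B)|\to0$ almost surely for every Borel set $B$ of finite volume.*

Thus, for $d\neq3$, volume persists if and only if $\lambda_1>0$.

| $d$ | $\lambda_1>0$ | [DS], open sets | Theorem A, Borel sets |
|---|---|---|---|
| $2$ | $\varrho>1$ | $\varrho>2$ | $\varrho>1$ |
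| $3$ | $\varrho>1/2$ | $\varrho>3/2$ | $\varrho>4/5$ |
| $4$ | $\varrho>1/3$ | $\varrho>4/3$ | $\varrho>1/3$ |
| $\ge5$ | always | $\varrho>d/(d-1)$ | always |

The case $d=3$, $1/2<\varrho\le4/5$ is not settled here.

The central limit theorem for volume in [DS, Theorem 3.2] gives convergence in probability of the ratio below, conditionally on $\lim_tV_t(B)>0$. Theorem A removes the conditioning.

**Corollary.** *Under the hypotheses of Theorem A, for Borel sets $B,E$ with $0<|B|<\infty$,*
$$\frac{|\phi_t(B)\cap\sqrt t\,E|}{|\phi_t(B)|}\longrightarrow\mathcal N(0,I)(E)\quad\text{in probability.}$$

### Method

The second moment method, used in [DS], bounds $\mathbb P(V(U)>0)$ from below by a Riesz capacity of $U$. We lower the exponent of this capacity to zero in finitely many steps. This gives a bound independent of $U$, and a zero–one law finishes the proof.

Section 4 lowers the exponent using fractional moments, which suffices for $d=2,3$. For $d\ge4$ we also transport measures weighted by fractional powers of the Jacobian, in analogy with the martingales of multiplicative cascades. Their second moments are controlled by a Hardy inequality that holds for every covariance with $d\ge4$ and $\lambda_1>0$.

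## 2. Preliminaries

Positive constants $c,C$ may change from line to line. We write $\sigma$ for the uniform probability measure on the unit sphere, $\mathbb B_r$ for the open ball of radius $r$ about $0$, and $\|\nu\|$ for total mass. Functions of $r=|z|$ are also regarded as functions of $z$. Put
$$\Phi_t(z)=\phi_t(z)-\phi_t(0),\qquad L_t=D\phi_t(0),\qquad J_t(x)=\det D\phi_t(x),$$
$$g_\alpha(r)=\min(r,1)^{-\alpha},\qquad \delta=\lambda_1/\beta_L,\qquad \alpha_*=d-2\delta\ge0 .$$

The following facts are standard; see [BH], [LJ], [Ku, §4.6] and [DS, §§2, 3.1 and 4.1].

**(F1)** The maps $\phi_{s,t}$ are $C^1$ diffeomorphisms with stationary independent increments. Their law is invariant under conjugation by isometries. Each $\phi_t(x)$ is a Brownian motion, and $\phi_t^{-1}\overset d=\phi_t$ for fixed $t$. The $\frac12$-Hölder norm of $D\phi_t$ on $\mathbb B_1$ has all moments.

**(F2)** For a unit vector $\omega$, $\log|L_t\omega|$ has law $\mathcal N(\lambda_1t,\beta_Lt)$. The singular values satisfy $t^{-1}\log s_i(L_t)\to\lambda_i$ almost surely and in $L^1$.

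**(F3)** With $\hat z=z/|z|$,
$$a(z):=I-b(z)=A(r)\hat z\hat z^T+A_N(r)(I-\hat z\hat z^T).$$
The functions $A,A_N$ are positive on $(0,\infty)$, tend to $1$ at infinity, and have four bounded derivatives. Near zero, $A=\beta_Lr^2/2+O(r^4)$ and $A_N=\beta_Nr^2/2+O(r^4)$. The divergence of $a$ is $w(r)\hat z$, and we let $K$ be the divergence of this vector field:
$$w=A'+(d-1)\frac{A-A_N}r,\qquad K=r^{1-d}(r^{d-1}w)'=-\sum_{i,j}\partial_i\partial_jb_{ij}.$$
In particular $w(r)/r\to\beta_L\alpha_*/2$ as $r\to0$, and $K(0)=d\beta_L\alpha_*/2$.

The process $\Phi_t(z)$ is a diffusion with generator $\sum a_{ij}\partial_i\partial_j$. Its semigroup $P_t$ has an invariant measure $\psi(z)\,dz$, where
$$\psi'/\psi=-w/A,\qquad \psi(\infty)=1,\qquad\psi\asymp g_{\alpha_*}.\tag{1}$$

**(F4)** There are finite measures $M_P,M_S$ on $(0,\infty)$, with finite fourth moments, such that
$$b(x)=\iint\cos(k\,\omega\cdot x)\big[\omega\omega^TM_P(dk)+(I-\omega\omega^T)M_S(dk)\big]\sigma(d\omega).$$
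If $M_S=0$, then $\varrho=1/3$.

**(F5)** For $|B|<\infty$, $V_t(B)$ is a martingale. The measure $V$ is stationary under translations and has intensity at most $1$. If $\lambda_1>0$, then $V_t(B)\to V(B)$ almost surely. In that case, for bounded Borel $f$ of compact support, $V_t(f)\to V(f)$ in $L^2$ and
$$\mathbb EV(f)=\int f,\qquad \mathbb EV(f)^2=\iint f(x)f(y)\psi(x-y)\,dx\,dy.\tag2$$

Let $(\mathcal F_t)$ be the filtration of the flow, and let $V^{(t)}$ be the equilibrium of the flow started at time $t$. It has the law of $V$ and is independent of $\mathcal F_t$. The flow property gives, almost surely,
$$V(\cdot)=V^{(t)}(\phi_t(\cdot)).\tag3$$

We also use Palm measures. A stationary random measure $\mu$ of intensity $\iota\in(0,\infty)$ has a Palm version $\mu^\circ$, defined by
$$\mathbb E\int F\big(x,\mu(x+\cdot)\big)\,\mu(dx)=\iota\int\mathbb EF(x,\mu^\circ)\,dx\qquad(F\ge0).$$
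With $\Gamma_\mu=\iota\,\mathbb E\mu^\circ$ we have $\mathbb E\mu(f)^2=\iint f(x)f(x+z)\,dx\,\Gamma_\mu(dz)$.

The pair $(\phi_t(x),\,\phi_t(x+\cdot)-\phi_t(x))$ has the law of $(x+\phi_t(0),\Phi_t)$. Hence, if $\mu$ is independent of $\phi_t$, the image measure $\phi_{t*}\mu$ is stationary with the same intensity, and
$$(\phi_{t*}\mu)^\circ\overset d=\Phi_{t*}\mu^\circ,\qquad\Gamma_{\phi_{t*}\mu}=\Gamma_\mu P_t.\tag4$$

## 3. Admissible exponents and a zero–one law

In Sections 3–6 we assume $\lambda_1>0$, so $0\le\alpha_*<d$. Let $\mathcal M$ be the set of nonzero measures with a bounded, compactly supported density. For $\nu\in\mathcal M$ and open $U$, put
$$\mathcal E_\alpha(\nu)=\iint g_\alpha(x-y)\,\nu(dx)\nu(dy),\qquad \pi(U)=\mathbb P(V(U)>0).$$
By (3),
$$\pi(U)=\mathbb E\,\pi(\phi_t(U)).\tag5$$

Call $\alpha\in[0,d)$ **admissible** if there is $c>0$ such that
$$\pi(U)\ge c\,\|\nu\|^2/\mathcal E_\alpha(\nu)$$
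for every open $U$ and every $\nu\in\mathcal M$ with $\nu(U^c)=0$. If $\alpha$ is admissible, so is every exponent in $[\alpha,d)$. By (1), (2) and the Cauchy–Schwarz inequality, $\alpha_*$ is admissible.

**Lemma 1.** *If $0$ is admissible, the conclusions of Theorem A hold.*

*Proof.* We have $\pi(\mathbb B_r)\ge c$ for all $r$, so $E=\{0\in\operatorname{supp}V\}$ has positive probability. By (3), $E=\{\phi_t(0)\in\operatorname{supp}V^{(t)}\}$ up to a null set. Independence and stationarity give $\mathbb P(E\mid\mathcal F_t)=\mathbb P(E)$. Letting $t\to\infty$ shows that $\mathbb P(E)=1$. The same holds at every rational point, so $V$ has full support almost surely.

Let $|B|>0$; we may assume that $B$ is bounded. Fix a realization of $V$ with full support. Suppose that $V(B+z)=0$ for all $z$ in a bounded set $Z$ with $|Z|>0$. Then
$$0=\int_ZV(B+z)\,dz=\int 1_B*1_Z\,dV .$$
This is impossible, since $1_B*1_Z$ is continuous, nonnegative and not identically zero. So almost surely $V(B+z)>0$ for almost every $z$. Fubini's theorem and stationarity give $\mathbb P(V(B)>0)=1$. ∎

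## 4. Energies below the Lyapunov dimension

For $k\le\alpha\le k+1\le d$ with $k$ an integer, let
$$S(\alpha)=\lambda_1+\dots+\lambda_k+(\alpha-k)\lambda_{k+1},\qquad D=\sup\{\alpha\in(0,d]:S(\alpha)>0\}.$$
By concavity, $S>0$ on $(0,D)$. The number $D$ is the Lyapunov dimension. It appears in the dimension formula of Ledrappier and Young [LY], which was applied to isotropic Ornstein–Uhlenbeck flows in [vBD]. We need an estimate that is uniform over initial measures, and we prove it directly.

**Lemma 2.** *Let $\alpha\in(0,D)$ be a noninteger, and let $G(z)=|z|^{-\alpha}1_{|z|\le1}$. There are $T,N<\infty$ with the following property. Let $\nu$ be a probability measure in $\mathcal M$ or Lebesgue measure, and put $\nu_t=\phi_{t*}\nu$. Then for all sufficiently large integers $n$,*
$$\inf_x\ \mathbb P\big((G*\nu_{nT})(\phi_{nT}(x))\le N\big)\ge\tfrac12 .$$

*Proof.* Let $k=\lfloor\alpha\rfloor$. Falconer's inequality [Fa, Lemma 2.2], written in polar coordinates, states that for invertible matrices $L$,
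$$\int|L\omega|^{-\alpha}\sigma(d\omega)\le \frac{C}{s_1(L)\cdots s_k(L)\,s_{k+1}(L)^{\alpha-k}}.$$
Since $S(\alpha)>0$, (F2) lets us fix $T$ such that $\xi:=\int|L_T\omega|^{-\alpha}\sigma(d\omega)$ satisfies $\mathbb E\log\xi<0$. By (F2) and Jensen's inequality, $\xi$ has all positive and negative moments. We can therefore fix $q\in(0,1)$ and $\zeta$ with $\mathbb E\xi^q<\zeta<1$.

Define $\tilde G(z)=\mathbb E[\xi^{q-1}G(\Phi_T(z))]$. This function is radial, because conjugating the flow by a rotation does not change $\xi$. We claim that
$$\tilde G(z)\le\zeta G(z)+Ce^{-|z|}.\tag6$$

For $p>0$, the generator in (F3) applied to $r^{-p}$ is at most $C_pr^{-p}$. So $|z|/|\Phi_T(z)|$ is bounded in every $L^p$, uniformly in $z$. By uniform integrability,
$$\lim_{r\to0}r^\alpha\tilde G(r\omega)=\mathbb E[\xi^{q-1}|L_T\omega|^{-\alpha}]=\mathbb E\xi^q,$$
where the last equality follows by averaging over $\omega$. This proves (6) on a ball $\mathbb B_{r_0}$. Outside that ball, Cauchy–Schwarz gives
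$$\tilde G(z)\le C\,\mathbb P(|\Phi_T(z)|\le1)^{1/2}\le Ce^{-|z|},$$
since $\phi_T(z)-z$ and $\phi_T(0)$ each have law $\mathcal N(0,TI)$.

For a deterministic measure $\mu$, let $Y=\int G(\Phi_T(z))\,\mu(dz)$. By Hölder's inequality and (6),
$$\mathbb EY^q\le\big(\mathbb E[Y\xi^{q-1}]\big)^q(\mathbb E\xi^q)^{1-q}\le\zeta^q\Big(\int G\,d\mu\Big)^q+C\Big(\int e^{-|z|}\mu(dz)\Big)^q.$$
Apply this conditionally on $\mathcal F_{nT}$, with $\mu=\nu_{nT}(\phi_{nT}(x)+\cdot)$. The quantities $e_n(x)=\mathbb E\big[(G*\nu_{nT})(\phi_{nT}(x))^q\big]$ then satisfy
$$e_{n+1}(x)\le\zeta^qe_n(x)+C\Big(\int\mathbb Ee^{-|\Phi_{nT}(y-x)|}\,\nu(dy)\Big)^q.$$
The last integral is at most $1$ if $\nu$ is a probability measure. For Lebesgue measure it is at most $C\int e^{-|z|}\psi(z)\,dz<\infty$, because $\psi\ge c$ and $\psi\,dz$ is invariant.

Also $\sup_xe_0(x)<\infty$. Hence $\limsup_n\sup_xe_n(x)$ is bounded by a constant independent of $\nu$. Markov's inequality completes the proof. ∎

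**Proposition 3.**

(a) *If some $\alpha<D$ is admissible, then $0$ is admissible.*

(b) *For every noninteger $\alpha\in(0,D)$, the exponent $d-\alpha$ is admissible.*

*Proof.* (a) Increasing $\alpha$, we may assume that it is a noninteger. Given a nonempty open $U$, choose a probability measure $\nu\in\mathcal M$ carried by $U$, and take $t=nT$ large. Let $\nu'$ be the restriction of $\nu_t$ to $\{G*\nu_t\le N\}$. It is carried by $\phi_t(U)$, and $\mathcal E_\alpha(\nu')\le1+N$. Lemma 2 gives $\mathbb E\|\nu'\|\ge\frac12$. By (5),
$$\pi(U)\ge\frac{c\,\mathbb E\|\nu'\|^2}{1+N}\ge\frac c{4(1+N)} .$$

(b) Let $\mu_t$ be the image of Lebesgue measure under $\phi_t$. By (1) and (4), $\Gamma_{\mu_t}\le C\psi\,dz$ uniformly in $t$. For large $t=nT$, let $\mu'$ be the restriction of $\mu_t$ to $\{G*\mu_t\le N\}$, and put
$$\mu''=(\phi_{t,t+1})_*\mu'\le\mu_{t+1}.$$
The laws of $\mu'$ and $\mu''$ are invariant under isometries. Their common intensity is at least $\frac12$, by (4) and Lemma 2. Moreover,
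$$\int G\,d\Gamma_{\mu'}\le N,\qquad\Gamma_{\mu'},\Gamma_{\mu''}\le C\psi\,dz,\qquad\Gamma_{\mu''}=\Gamma_{\mu'}P_1.\tag7$$
We claim that, uniformly in $n$,
$$\Gamma_{\mu''}\le Cg_{d-\alpha}(z)\,dz.\tag8$$

On $\{|z|\ge1\}$ this follows from (7). For the rest, use the coordinate $y=r+\log r\in\mathbb R$. In this coordinate, $|\Phi_t(z)|$ has generator
$$A\Big(1+\frac1r\Big)^2\partial_y^2+\frac{(d-1)(1+r)A_N-A}{r^2}\,\partial_y .$$
It is uniformly elliptic, and its coefficients are bounded and Lipschitz in $y$. The Gaussian upper bound for such diffusions [Fr, Chapter 6, §§4–5] shows that the time-one transition density from $y'$ to $y$ is at most $Ce^{-c(y-y')^2}\le C'e^{\alpha(y-y')}$. By (7), the image of $\Gamma_{\mu''}$ in the coordinate $y$ thus has density at most
$$Ce^{\alpha y}\int|z|^{-\alpha}e^{-\alpha|z|}\,\Gamma_{\mu'}(dz)\le C'e^{\alpha y}.$$
Since $\Gamma_{\mu''}$ is rotation invariant, this gives (8) on $\mathbb B_1$.

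Now let $\nu=f\,dx\in\mathcal M$, with $f=0$ outside $U$. Then $\mathbb E\mu''(f)\ge\|\nu\|/2$, and (8) gives $\mathbb E\mu''(f)^2\le C\mathcal E_{d-\alpha}(\nu)$. By the Paley–Zygmund inequality,
$$\mathbb P\big(\mu_{t+1}(f)\ge\|\nu\|/4\big)\ge c\,\|\nu\|^2/\mathcal E_{d-\alpha}(\nu).$$
By (F1), $\mu_{t+1}(f)$ has the law of $V_{t+1}(f)$, which converges to $V(f)$. The same lower bound therefore holds for $\mathbb P(V(f)\ge\|\nu\|/4)$, and hence for $\pi(U)$. ∎

**Proof of Theorem A for $d=2,3$.** If $d=2$, then $S(1)=\lambda_1>0$. If $d=3$, then $S(3/2)=\frac54\beta_N-\beta_L>0$. In both cases $D>d/2$. Choose a noninteger $\alpha\in(d/2,D)$. By Proposition 3(b), the exponent $d-\alpha<D$ is admissible. Now apply Proposition 3(a) and Lemma 1. ∎

## 5. A Hardy inequality

We first treat a single wavenumber by a Schur test in Fourier space. Related Fourier kernels govern negative Sobolev norms in the Kraichnan model; see [GGM].

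**Lemma 4.** *Put $\kappa_4=1/4$, and $\kappa_d=9/35$ for $d\ge5$. For $d\ge4$ and real $f\in C_c^\infty(\mathbb R^d)$,*
$$\iint\Big[(1-\cos\omega\cdot x)(\omega\cdot\nabla f)^2-\kappa_d\cos(\omega\cdot x)f^2\Big]dx\,\sigma(d\omega)\ge0.\tag9$$

*Proof.* For $d>5$, $\sigma$ is the average of the uniform measures on the unit spheres of five-dimensional subspaces. Applying the case $d=5$ on each affine slice parallel to such a subspace proves (9). So let $d\in\{4,5\}$.

Let $F$ be the unitary Fourier transform of $f$. We have
$$(\omega\cdot p)\big(\omega\cdot(p+\omega)\big)+\kappa_d=W(p,p+\omega),\qquad W(p,p'):=\tfrac14\big(|p'|^2-|p|^2\big)^2+\kappa_d-\tfrac14 .$$
The kernel $W$ is symmetric and nonnegative. By Plancherel's theorem, the left side of (9) equals
$$\frac1d\int|p|^2|F(p)|^2dp-\operatorname{Re}\iint W(p,p+\omega)F(p+\omega)\overline{F(p)}\,dp\,\sigma(d\omega).$$
Use the inequality
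$$2|F(p)||F(p')|\le|F(p)|^2\frac{|p|^{d-2}}{|p'|^{d-2}}+|F(p')|^2\frac{|p'|^{d-2}}{|p|^{d-2}}$$
and the symmetry $(p,\omega)\mapsto(p+\omega,-\omega)$. Write $s=|p|$, $R=|p+\omega|$, and $\langle\cdot\rangle$ for the average over $\omega$. It suffices to prove
$$I_d(s):=d\,\big\langle W(p,p+\omega)R^{2-d}\big\rangle\le s^{4-d}.\tag{10}$$
Put $s_+=\max(s,1)$ and $s_-=\min(s,1)$. Newton's theorem gives $\langle R^{2-d}\rangle=s_+^{2-d}$.

For $d=4$,
$$I_4(s)=\langle R^2\rangle-2s^2+s^4\langle R^{-2}\rangle=1-s^2+s^4/s_+^2\le1 .$$

For $d=5$, a coordinate of $\omega$ has density $\frac34(1-t^2)$ on $[-1,1]$. Integration gives
$$\langle R^{-1}\rangle=\frac1{s_+}-\frac{s_-^2}{5s_+^3},\qquad\langle R\rangle=s_++\frac{2s_-^2}{5s_+}-\frac{s_-^4}{35s_+^3}.$$
Consequently,
$$I_5(s)=\tfrac54\big(\langle R\rangle-2s^2\langle R^{-1}\rangle+s^4\langle R^{-3}\rangle\big)+\tfrac1{28}\langle R^{-3}\rangle=\begin{cases}1/s,&s\ge1,\\[2pt] \frac97-2s^2+\frac{12}7s^4,&s\le1.\end{cases}$$
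On $[0,1]$ the derivative of $sI_5(s)$ is $\frac97-6s^2+\frac{60}7s^4$. It is positive, because its discriminant as a quadratic in $s^2$ is negative. So $sI_5(s)\le I_5(1)=1$, which proves (10). ∎

Let $H^1_c$ be the set of $H^1$ functions with compact support in $(0,\infty)$.

**Lemma 5.** *Let $d\ge4$ and $\lambda_1>0$. There is $c>0$ such that*
$$\mathcal H(f):=\int_0^\infty\Big(Af'^2-\tfrac14Kf^2\Big)r^{d-1}dr\ge c\int_0^\infty Af'^2\,r^{d-1}dr\qquad(f\in H^1_c).\tag{11}$$
*Moreover, $\int_0^\infty|w|\,dr<\infty$, and $rw(r)\to0$ as $r\to\infty$.*

*Proof.* Split $A=A_P+A_S$ according to (F4). Both parts are nonnegative. Only $M_P$ contributes to $w$ and $K$, and
$$K(x)=\iint k^2\cos(k\,\omega\cdot x)\,\sigma(d\omega)M_P(dk).$$
Apply (9) to the radial function $f(|x|/k)$, rescale, and integrate against $M_P(dk)$. This gives
$$\int A_Pf'^2r^{d-1}dr\ge\kappa_d\int Kf^2r^{d-1}dr,$$
first for smooth $f$ and then on $H^1_c$ by density. For $d\ge5$, (11) follows with $c=1/36$.

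For $d=4$ we obtain $\mathcal H(f)\ge\int A_Sf'^2r^{3}dr$. In this dimension $\lambda_1>0$ forces $M_S\ne0$. Hence
$$A_S(r)=\iint(1-\cos kr\omega_1)(1-\omega_1^2)\,\sigma(d\omega)M_S(dk)$$
is continuous and positive on $(0,\infty)$, is comparable to $r^2$ near zero, and has a positive limit at infinity. So $A_S\ge cA$, and (11) follows.

Finally, $w(r)=\int k\,\Xi(kr)\,M_P(dk)$, where $\Xi(s)=\int\omega_1\sin(s\omega_1)\,\sigma(d\omega)$. The standard decay of Bessel functions gives $|\Xi(s)|\le C(1+s)^{-(d-1)/2}$. Since $(d-1)/2>1$, the remaining claims follow from Fubini's theorem and dominated convergence. ∎

## 6. Weighted transport in dimensions $d\ge4$

Let $X_t(x)=\int_0^t\operatorname{div}M(ds,\phi_s(x))$. Itô's formula gives $\log J_t(x)=X_t(x)-K(0)t/2$. For $z_t=\phi_t(x)-\phi_t(y)$, differentiating the covariance of $M$ gives
$$d\langle X(x),X(y)\rangle_t=K(z_t)\,dt,\qquad d\langle X(x),z\rangle_t=d\langle X(y),z\rangle_t=w(z_t)\hat z_t\,dt .$$
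Thus, for $\theta\in(0,1)$, the weight
$$Z_t(x)=J_t(x)^\theta e^{\theta(1-\theta)K(0)t/2}=e^{\theta X_t(x)-\theta^2K(0)t/2}$$
is a mean-one martingale in $t$ and is continuous in $x$. For $x\ne y$ and $u\in C^2(0,\infty)$, the process
$$Z_t(x)Z_t(y)u(z_t)-\int_0^tZ_s(x)Z_s(y)\,\mathcal A_\theta u(z_s)\,ds\tag{12}$$
is a local martingale, where
$$\mathcal A_\theta u=Au''+\Big(\frac{(d-1)A_N}r+2\theta w\Big)u'+\theta^2Ku=\frac{(mAu')'}m+\theta^2Ku,\qquad m:=r^{d-1}\psi^{1-2\theta}.$$

**Lemma 6.** *Let $d\ge4$, $\theta\in(0,1)$ and $\gamma=\delta+\theta\alpha_*$. For each $\alpha\in[\gamma,\gamma+\delta)$ there are $u\in C^2(0,\infty)$, $c>0$ and $r_0\in(0,1)$ such that*
$$u\asymp g_\alpha,\qquad-\mathcal A_\theta u\ge c\,r^{-\alpha}1_{r\le r_0}.$$

*Proof.* **Step 1: coercivity.** For $v\in H_c^1$ put
$$Q(v)=\int(Av'^2-\theta^2Kv^2)\,m\,dr.$$
Write $\eta=\theta-\frac12$ and $v=\psi^\eta f$. Integration by parts gives $\int2wff'r^{d-1}dr=-\int Kf^2r^{d-1}dr$. Using this and (1),
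$$\begin{aligned}Q(v)&=\int\Big(Af'^2+\eta^2\frac{w^2}Af^2-\big(\eta^2+\tfrac14\big)Kf^2\Big)r^{d-1}dr\\&=(1-4\eta^2)\,\mathcal H(f)+4\eta^2\int A\Big(f'+\frac{wf}{2A}\Big)^2r^{d-1}dr .\end{aligned}$$
Since $4\eta^2<1$, (11) and Cauchy–Schwarz give
$$f(r)^2\le C\,Q(v)\int_r^\infty\frac{ds}{s^{d-1}A(s)}\le C\,Q(v)\,g_d(r).$$
We have $\gamma=d/2+\eta\alpha_*$. Hence $Q(v)\ge0$ and
$$|v(r)|\le C\,Q(v)^{1/2}g_\gamma(r).\tag{13}$$

**Step 2: a supersolution near zero.** By (F3),
$$\begin{aligned}\lim_{r\to0}r^\alpha\mathcal A_\theta r^{-\alpha}&=\frac{\beta_L}2\big(\alpha^2-2\gamma\alpha+\theta^2d\alpha_*\big)\\&=\frac{\beta_L}2\Big((\alpha-\gamma)^2-\delta^2-2\delta\alpha_*\theta(1-\theta)\Big)<0 .\end{aligned}$$

**Step 3: a solution near infinity.** By Lemma 5, choose $R\geq 1$ such that $A\ge\frac12$ and $r|w|\le\frac18$ on $[R,\infty)$, and $\int_R^\infty|w|\le\frac18$. Let $h$ solve $\mathcal A_\theta h=0$ on $[R,\infty)$ with $h(R)=1$ and $j(R)=0$, where
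$$j:=r^{d-1}(Ah'+\theta^2wh).$$
The equation reads $j'=(1-\theta)^2r^{d-1}wh'$. For $R'>R$ put $I=\int_R^{R'}|h'|\,dr$. Then
$$\int_R^{R'}r^{1-d}|j|\,dr\le\frac1{d-2}\int_R^{R'}r|w||h'|\,dr\le\frac I8 .$$
Since $|h'|\le2r^{1-d}|j|+2|w||h|$, we get $I\le I/4+(1+I)/4$, that is, $I\le\frac12$. So $\frac12\le h\le\frac32$ on $[R,\infty)$.

**Step 4: gluing.** Choose a positive $C^2$ function $u_0$ equal to $r^{-\alpha}$ near zero and to $h$ near infinity. By Steps 2 and 3, $F=(\mathcal A_\theta u_0)^+$ is continuous and has compact support in $(0,\infty)$.

For large $n$, solve $-\mathcal A_\theta v_n=F$ on $[1/n,n]$ with zero boundary values. This is possible because, by (13), the homogeneous problem has only the zero solution. Testing the equation against $mv_n^-$ gives $Q(v_n^-)\le0$, so $v_n\ge0$. Testing against $mv_n$ and using (13) gives
$$Q(v_n)=\int Fv_n\,m\,dr\le C\,Q(v_n)^{1/2}.$$
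Hence $0\le v_n\le Cg_\gamma$ uniformly in $n$.

The $v_n$ are locally bounded solutions of one linear ODE. A subsequence therefore converges to a $C^2$ solution of $-\mathcal A_\theta v=F$ on $(0,\infty)$, with $0\le v\le Cg_\gamma\le Cg_\alpha$. Put $u=u_0+v$. Then $u\asymp g_\alpha$ and $-\mathcal A_\theta u=(\mathcal A_\theta u_0)^-$. Step 2 gives the required lower bound. ∎

**Proposition 7.** *Let $d\ge4$, $\delta<\alpha<\alpha'\le\alpha_*$ and $\alpha'-\alpha<\delta$. If $\alpha'$ is admissible, so is $\alpha$.*

*Proof.* Take $\theta=(\alpha-\delta)/\alpha_*\in(0,1)$. Then $\gamma=\alpha$, so Lemma 6 applies to both $\alpha$ and $\alpha'$.

Let $\nu\in\mathcal M$ be carried by the open set $U$, and put $\nu_t=\phi_{t*}(Z_t\nu)$. This measure belongs to $\mathcal M$, is carried by $\phi_t(U)$, and satisfies $\mathbb E\|\nu_t\|=\|\nu\|$.

For the functions $u$ of Lemma 6, the local martingale (12) is nonnegative, hence a supermartingale. Take expectations and integrate against $\nu(dx)\nu(dy)$. The function for the exponent $\alpha$ gives
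$$\mathbb E\|\nu_t\|^2\le C\,\mathcal E_\alpha(\nu)\qquad(t\ge0).$$
The function for the exponent $\alpha'$ gives
$$\int_0^\infty\mathbb E\iint_{|x-y|\le r_0}|x-y|^{-\alpha'}\nu_t(dx)\nu_t(dy)\,dt\le C\,\mathcal E_{\alpha'}(\nu)<\infty .$$
So there is a deterministic $t$, depending on $\nu$, at which the last expectation is at most $\mathcal E_\alpha(\nu)$. At this time,
$$\mathbb E\,\mathcal E_{\alpha'}(\nu_t)\le r_0^{-\alpha'}\,\mathbb E\|\nu_t\|^2+\mathcal E_\alpha(\nu)\le C\,\mathcal E_\alpha(\nu),$$
with $C$ independent of $\nu$ and $U$. By (5), admissibility of $\alpha'$ and Cauchy–Schwarz,
$$\pi(U)\ge c\,\mathbb E\frac{\|\nu_t\|^2}{\mathcal E_{\alpha'}(\nu_t)}\ge c\,\frac{(\mathbb E\|\nu_t\|)^2}{\mathbb E\,\mathcal E_{\alpha'}(\nu_t)}\ge c'\frac{\|\nu\|^2}{\mathcal E_\alpha(\nu)}.\qquad∎$$

**Proof of Theorem A for $d\ge4$.** We first check that $D>\delta$. Let $k=\lfloor\delta\rfloor+1$, which is at most $d$ because $\delta\le d/2$. Since $k-1\le\lambda_1/\beta_L$ and $\beta_N<3\beta_L$,
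$$S(k)=k\Big(\lambda_1-(k-1)\frac{\beta_L+\beta_N}4\Big)>0 .$$
Thus $D\ge k>\delta$.

If $\alpha_*\le\delta$, then $\alpha_*$ is an admissible exponent below $D$. Otherwise, starting from $\alpha_*$, finitely many applications of Proposition 7 reach any given exponent in $(\delta,\alpha_*)$. In either case some exponent below $D$ is admissible. Apply Proposition 3(a) and Lemma 1. ∎

## 7. The critical case: proof of Theorem B

Let $\lambda_1=0$. We first show that repeated preimages of an arbitrarily small ball, under independent copies of $\Phi_T$, eventually contain a ball of fixed radius. We then apply this to the Palm version of $V$.

**Step 1: a Markov chain of norms.** For a norm $\mathsf n$ on $\mathbb R^d$ put
$$\|\mathsf n\|=\max_{|\omega|=1}\mathsf n(\omega),\qquad y(\mathsf n)=\int\log\mathsf n(\omega)\,\sigma(d\omega),\qquad O(\mathsf n)=\{z:\mathsf n(z)<1\}.$$
A supporting functional at a maximizing unit vector $\omega_0$ gives $\mathsf n(\omega)\ge\|\mathsf n\|\,|\omega\cdot\omega_0|$. Consequently, for a constant $c_d$,
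$$\log\|\mathsf n\|-c_d\le y(\mathsf n)\le\log\|\mathsf n\|,\qquad\int\mathsf n^{-1/2}d\sigma\le C\|\mathsf n\|^{-1/2}.\tag{14}$$

Fix $T$ with $\sqrt{\beta_LT/(2\pi)}\ge1+2c_d$. Write $\Phi=\Phi_T$, $L=L_T$ and
$$H=\sup_{0<|z|<1}|\Phi(z)-Lz|/|z|^{3/2}.$$
The variables $H$ and $\|L\|$ have all moments. So does $\|L^{-1}\|\le\|L\|^{d-1}/\det L$, since $\det L$ is lognormal. Define a new norm by
$$\mathsf n'(z)=\mathsf n(Lz)+(1+H)\|\mathsf n\|^{2/3}|z| .$$
If $\|\mathsf n\|\ge1$ and $\mathsf n'(z)<1$, then $|z|<\|\mathsf n\|^{-2/3}\le1$, so
$$\mathsf n(\Phi(z))\le\mathsf n(Lz)+H\|\mathsf n\||z|^{3/2}\le\mathsf n'(z).$$
Hence
$$O(\mathsf n')\subset\Phi^{-1}(O(\mathsf n))\qquad\text{whenever }\|\mathsf n\|\ge1.\tag{15}$$
Iterating $\mathsf n\mapsto\mathsf n'$ with independent copies of $\Phi$ defines a Markov chain $(\mathsf n_k)$.

**Step 2: recurrence.** We use Lamperti's logarithmic test function [La]. Write $y=y(\mathsf n)$ and
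$$\Delta:=y(\mathsf n')-y=\Delta_1+\Delta_2,\qquad \Delta_1=y(\mathsf n\circ L)-y.$$

If $\omega$ is uniform and independent of $L$, then $L\omega/|L\omega|$ is uniform by isotropy. Therefore $\mathbb E\Delta_1=\mathbb E\log|L\omega|=0$. By (14),
$$-c_d-\log\|L^{-1}\|\le\Delta_1\le c_d+\log\|L\|,$$
so $\mathbb E\Delta_1^4\le C$.

Applying (14) to the norm $|L\,\cdot|$ gives $\mathbb E\log\|L\|\le c_d$. For a fixed unit vector $\omega$, the nonnegative variable $\log\|L\|-\log|L\omega|$ thus has mean at most $c_d$. By (F2) and the choice of $T$,
$$\mathbb E\Delta_1^-\ge\mathbb E(\log|L\omega|)^--2c_d\ge1 .$$

The second part of the increment is
$$\Delta_2=\int\log\Big(1+\frac{(1+H)\|\mathsf n\|^{2/3}}{\mathsf n(L\omega)}\Big)\sigma(d\omega).$$
Use Jensen's inequality, the bound $\log^4(1+x)\le Cx^{1/2}$, and (14) for $\mathsf n\circ L$. They give
$$\mathbb E\Delta_2^4\le C\,\mathbb E\big[\big((1+H)\|L^{-1}\|\big)^{1/2}\big]\,\|\mathsf n\|^{-1/6}\le Ce^{-y/6}.$$
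So, uniformly over norms with $y$ large,
$$|\mathbb E\Delta|\le Ce^{-y/24},\qquad\mathbb E\Delta^2\ge\tfrac12,\qquad\mathbb E\Delta^4\le C.$$

Let $\ell(y)=\log\max(y,1)$. For $y\ge2$ and every real $\Delta$,
$$\ell(y+\Delta)-\ell(y)\le\frac\Delta y-\frac{\Delta^2}{2y^2}+C\frac{|\Delta|^3}{y^3}.$$
Hence there is $y_0\ge2$ such that the expected increment of $\ell$ is at most $-1/(8y^2)$ whenever $y>y_0$.

Let $\tau=\inf\{k:y(\mathsf n_k)\le y_0\}$. Then $\ell(y(\mathsf n_{k\wedge\tau}))$ is a nonnegative supermartingale, so it is almost surely bounded. Also $\sum_{k<\tau}y(\mathsf n_k)^{-2}<\infty$ almost surely. Together these force $\tau<\infty$ almost surely. By (14),
$$O(\mathsf n_\tau)\supset\mathbb B_{r_1},\qquad r_1:=e^{-y_0-c_d},$$
whatever the initial norm.

**Step 3: conclusion.** Suppose that $V$ has positive intensity. By (3) and (F1), the law of $V$ is invariant under push-forward by an independent copy of $\phi_T$. By (4), $V^\circ\overset d=\Phi_*V^\circ$ with $\Phi$ independent of $V^\circ$, and $\Gamma_V=\Gamma_VP_T$.

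The set function $h(O)=\mathbb Ee^{-V^\circ(O)}$ is decreasing and satisfies $h(O)=\mathbb E\,h(\Phi^{-1}O)$. By (15), $h(O(\mathsf n_{k\wedge\tau}))$ is a bounded submartingale. Starting from $\mathsf n_0=|\cdot|/r$, we obtain
$$h(\mathbb B_r)\le h(\mathbb B_{r_1})\qquad(0<r<r_1).$$
Since $V^\circ(\mathbb B_r)\le V^\circ(\mathbb B_{r_1})<\infty$, these two masses are almost surely equal. Therefore $\Gamma_V(\mathbb B_{r_1}\setminus\{0\})=0$.

The distance process is a nondegenerate diffusion on $(0,\infty)$, so $P_T(z,\mathbb B_{r_1}\setminus\{0\})>0$ for every $z\ne0$. Invariance of $\Gamma_V$ now gives $\Gamma_V(\mathbb R^d\setminus\{0\})=0$. This means that, on $\{V\ne0\}$, the measure $V$ is a single atom. The position of that atom would have a translation-invariant probability distribution, which is impossible. Hence $V=0$.

Finally, let $|B|<\infty$. Vague convergence gives $V_t(B\cap\mathbb B_R)\to0$ for every $R$. By Fatou's lemma, $\mathbb E\lim_tV_t(B)\le|B\setminus\mathbb B_R|$, which tends to zero as $R\to\infty$. ∎
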